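# The sharp rate of Gabor sparsity for Fourier integral operators and Schrödinger propagators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cordero, Nicola and Rodino proved that the Gabor matrix of a Fourier integral operator of Gevrey order $s\ge1$ decays like $\exp(-\varepsilon r^{1/s})$ at distance $r$ from the graph of its canonical transformation. They also showed that this law fails for $s<1$. We prove that the correct law for $0\le s<1$ is $\exp(-\kappa r(\log r)^{1-s})$. We compute the best constant $\kappa$ for each phase and determine exactly which amplitudes and windows are admissible. We prove the same law for Schrödinger propagators on every bounded time interval, with a converse for $-\Delta+V$.

## 1. Setting and previous results

Put $n=2d$ and $\hat f(\eta)=(2\pi)^{-d/2}\int e^{-ix\cdot\eta}f(x)\,dx$. For $z=(z_1,z_2)\in\mathbb R^{n}$ let
$$\pi(z)f(x)=e^{iz_2\cdot(x-z_1/2)}f(x-z_1),\qquad \varphi(x)=\pi^{-d/4}e^{-x\cdot x/2},\qquad \mathcal Gf(z)=\langle f,\pi(z)\varphi\rangle .$$
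The Gabor matrix of an operator $T$ with windows $g,h$ is
$$K_{g,h}(u,v)=\langle T\pi(u)g,\pi(v)h\rangle .$$
We consider Fourier integral operators
$$Tf(x)=(2\pi)^{-d/2}\int e^{i\Phi(x,\eta)}\sigma(x,\eta)\hat f(\eta)\,d\eta .$$
This normalization differs from that of [1] by a dilation by $\sqrt{2\pi}$.

Throughout, the phase is *tame*: it is real and smooth, its derivatives of order $\ge2$ are bounded, and $|\det\partial^2_{x\eta}\Phi|\ge c>0$. It generates a bi-Lipschitz map $\chi:(\nabla_\eta\Phi,\eta)\mapsto(x,\nabla_x\Phi)$ of $\mathbb R^n$ onto itself [3]. The amplitude is continuous and $|\sigma|\le CM$. Here $M>0$ is a continuous *temperate* weight, meaning $M(z+z')\le C\langle z'\rangle^{N_0}M(z)$.

For $s\ge0$ we write

- $\sigma\in\Gamma^s(M)$ if $|\partial^\alpha\sigma|\le C^{|\alpha|+1}\alpha!^sM$ for all $\alpha$;
- $\Phi\in\Gamma^s_{(2)}$ if $|\partial^\alpha\Phi|\le C^{|\alpha|}\alpha!^s$ for $|\alpha|\ge2$.

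To my knowledge, the best previous results are the following, where $r=|v-\chi(u)|$.

1. For smooth data, $K_{g,g}$ decays faster than any power of $r$ (Tataru [4]; Cordero, Nicola and Rodino [3]).
2. If $s\ge1$, $\Phi\in\Gamma^s_{(2)}$, $\sigma\in\Gamma^s(M)$, and $g$ is in the Gelfand–Shilov space $S^{s/2}_{s/2}$, then $|K_{g,g}|\le CM(v_1,u_2)e^{-\varepsilon r^{1/s}}$ [1, Theorem 3.3].
3. For $s=1$ and $g\in S^1_1$, Cordero, Nicola and Rodino [2] proved the decay $e^{-\varepsilon r}$ for Schrödinger propagators. They also characterized analytic amplitudes by this decay.
4. Faster decay was known for quadratic phases: $e^{-\varepsilon r^{1/s}}$ for $s\ge1/2$ [1, 12]. Explicit constants for metaplectic operators are in [5].
5. For multiplication by $e^{i\phi(x)}$ in dimension one, with $\phi$ ultra-analytic and not quadratic, decay $e^{-\varepsilon r^\gamma}$ with $\gamma>1$ fails for ultra-analytic windows [1, Proposition 4.1].

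Thus for non-quadratic phases the best known decay was $e^{-\varepsilon r}$, and the true rate for $s<1$ was undetermined.

The logarithmic scale found below has precedents in other problems. It governs the tails of infinitely divisible laws (Kruglov [8]). It also appears in the elliptic regularity theorems of Dong and Wang [6] and of Dong, Hu and Wang [7], and the factor $(1-s)^{1-s}$ occurs in [7]. We do not use these results.

## 2. New results

Define
$$w_s(r)=\begin{cases}r^{1/s},&s\ge1,\\ r\log^{1-s}(e+r),&0\le s<1,\end{cases}\qquad\qquad \rho=\frac1{1-s}\quad(s<1).$$

Let $\mathcal W_s$ be the set of $g\in\mathcal S$ with $|\mathcal Gg(z)|\le Ce^{-\varepsilon w_s(|z|)}$ for some $\varepsilon>0$. Let $\mathcal W_s^0$ be the subset for which every $\varepsilon$ is allowed; it always contains $\varphi$. By [10], $\mathcal W_s=S^s_s$ for $s\ge1$. For $s<1$, $\mathcal W^0_s$ contains $S^{s'}_{s'}$ for all $1/2\le s'<1$.

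Let $\mathcal A_s(M)=\Gamma^s(M)$ for $s\ge1$. For $s<1$, let $\mathcal A_s(M)$ consist of the entire functions with
$$|\sigma(x+iy)|\le M(x)\exp\big(Ce^{C|y|^\rho}\big).$$
This class contains $\Gamma^{s'}(M)$ for every $s'<1$, by (9) below.

**Theorem A (decay, with optimal amplitudes and windows).** *Let $s\ge0$, $\Phi\in\Gamma^s_{(2)}$, $\sigma\not\equiv0$ and $g,h\in\mathcal S\setminus\{0\}$. The estimate*
$$|K_{g,h}(u,v)|\le CM(v_1,u_2)\,e^{-\varepsilon w_s(|v-\chi(u)|)},\qquad u,v\in\mathbb R^n,\tag{1}$$
*holds for some $C,\varepsilon>0$ if and only if $\sigma\in\mathcal A_s(M)$ and $g,h\in\mathcal W_s$.*

So ultra-analytic data do give decay faster than every exponential. For $M=1$ and $s<1$, restrict the matrix to a lattice. Counting lattice points in balls shows that the $m$-th largest entry of any row or column is at most $C\exp(-\varepsilon m^{1/(2d)}\log^{1-s}m)$.

To state the exact constant, put
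$$X=(v_1,u_2),\qquad \omega=(v_2,u_1)-\nabla\Phi(X).$$
The set $\{\omega=0\}$ is the graph of $\chi$, and $\nabla\Phi,\chi,\chi^{-1}$ are Lipschitz. Hence
$$|\omega|\asymp|v-\chi(u)|\asymp|u-\chi^{-1}(v)|,\tag{2}$$
since all three are comparable to the distance from $(u,v)$ to that graph.

Let $\kappa_s(T;g,h)$ be the supremum of the $\kappa>0$ such that $|K_{g,h}|\le C_\kappa M(X)e^{-\kappa w_s(|\omega|)}$, and let it be $0$ if there are none. With $\Phi''$ the Hessian, set
$$b_k=\sup_{x,\ |\mathbf e|=1}\|(\mathbf e\cdot\nabla)^k\Phi''(x)\|,\qquad B_s(\Phi)=\limsup_{k\to\infty}\Big(\frac{b_k}{k!^s}\Big)^{1/k},$$
where $x$ and $\mathbf e$ are real.

**Theorem B (exact constant and rigidity).** *Let $0\le s<1$. Assume one of the following:*

*(i) $\sigma=M=1$;*

*(ii) $\Phi$ is entire, $0\not\equiv\sigma\in\Gamma^{s'}(M)$ for some $s'<1$, and, if $s>0$, also $|\sigma|\ge cM$ for some $c>0$.*

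*Then for all $g,h\in\mathcal S\setminus\{0\}$,*
$$\kappa_s(T;g,h)\le\frac1{(1-s)^{1-s}B_s(\Phi)}\in[0,\infty],\tag{3}$$
*with equality if $g,h\in\mathcal W^0_s$. In particular, if one pair of nonzero Schwartz windows gives decay $e^{-\kappa r\log r}$ for every $\kappa$, then $\Phi$ is a polynomial of degree at most two.*

For example, take $\sigma=1$ and $\Phi=x\cdot\eta+V_s(x)$, where
$$V_0=\cos x_1,\qquad V_s=\sum_{m\ge1}m^{-4}e^{-m^{1/s}}\cos(mx_1)\quad(0<s<1).$$
For $s=0$ we have $B_0=1$. For $s>0$ we have $b_k\le C(sk/e)^{sk}$, while for large even $k$ we have $b_k\ge m^{k-2}e^{-m^{1/s}}$ with $m=\lfloor(sk)^s\rfloor$. Thus $B_s=s^s$. So for every $s<1$, the weight $w_s$ in (1) cannot be replaced by a function of faster growth.

Next let $a(t,z)$ be real and continuous on $[0,t_0]\times\mathbb R^n$, with bounded $z$-derivatives of each order $\ge2$. The equation $i\partial_tf=a^w(t)f$, in Weyl quantization, is well posed in $\mathcal S$ and has a unitary propagator $U(t,t')$ [4; 2, §1]. The Hamiltonian flow $\chi_{t,t'}$ is Lipschitz, uniformly in $t,t'\in[0,t_0]$.

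**Theorem C (propagators).** *Let $s\ge0$ and $t_0>0$. Suppose $a(t,\cdot)\in\Gamma^s_{(2)}$ uniformly in $t$, and let $g,h\in\mathcal W_s$. Then for some $C,\varepsilon>0$,*
$$|\langle U(t,0)\pi(u)g,\pi(v)h\rangle|\le Ce^{-\varepsilon w_s(|v-\chi_{t,0}(u)|)},\qquad u,v\in\mathbb R^n,\quad 0\le t\le t_0.\tag{4}$$

There is no nondegeneracy assumption here, so caustics are allowed.

**Theorem D (converse for potentials).** *Let $a=|\xi|^2+V(x)$, where $V$ is real and smooth with bounded derivatives of order $\ge2$. Assume either that $s=0$, or that $0<s<1$ and $\nabla V$ is bounded. If (4) holds for some $t_0>0$ and one pair of nonzero Schwartz windows, then $V\in\Gamma^s_{(2)}$ and*
$$\varepsilon B_s(V)\le(6\rho)^{1/\rho}.$$
*In particular, if (4) holds with $s=0$ for every $\varepsilon$, then $V$ is a polynomial of degree at most two.*

Taking $V=V_s$ shows that the weight in Theorem C is optimal for every $s<1$.

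**What is new.** The main contribution is the whole range $0\le s<1$ in Theorems A–D. For $s=1$, Theorem C and the amplitude characterization are due to [2]. For $s>1$, the enlargement of the window class from $S^{s/2}_{s/2}$ to $S^s_s$ follows from [1] by a change of window. We also show that this class is necessary for each nonzero operator, and our proof of Theorem C covers all $s\ge0$ at once.

## 3. Preliminaries

Write $w=w_s$. This function is increasing, and $w(\lambda r)\le\lambda^2w(r)$ for $\lambda\ge1$. Separating the cases $r'\le\beta r$ and $r'>\beta r$ gives
$$w(r+r')\le(1+\beta)^2w(r)+(1+1/\beta)^2w(r'),\qquad\beta>0.\tag{5}$$

**Lemma 1.** *Let $0\le s<1$ and $\kappa,\tau,C_0,B>0$. For $r,\lambda\ge0$,*
$$\inf_{\lambda'\ge0}\exp\big(-\lambda' r+C_0e^{\tau\lambda'^\rho}\big)\le Ce^{-\kappa w(r)}\qquad\text{if }\tau<\kappa^{-\rho},\tag{6}$$
$$\int_{\mathbb R^n}e^{\lambda|\omega|-\kappa w(|\omega|)}d\omega\le\exp\big(Ce^{\tau\lambda^\rho}\big)\qquad\text{if }\tau>\kappa^{-\rho},\tag{7}$$
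$$\sum_{k\ge0}\frac{(B\lambda)^k}{k!^{1-s}}\le C\exp\big((1-s)(B'\lambda)^\rho\big)\qquad\text{if }B'>B.\tag{8}$$

*Proof.* In (6) take $\lambda'=(\tau^{-1}\log(e+r))^{1-s}$. The exponent becomes $-\tau^{-1/\rho}w(r)+C_0(e+r)$, and $r=o(w(r))$.

For (7), the function $(\lambda+1)r-\kappa w(r)$ is nonpositive once $\log r\ge((\lambda+1)/\kappa)^\rho$. Its supremum is therefore at most $(\lambda+1)\exp(((\lambda+1)/\kappa)^\rho)\le Ce^{\tau\lambda^\rho}$. The remaining factor $e^{-|\omega|}$ is integrable.

For (8), the inequality $x^k/k!\le e^x$ with $x=(B'\lambda)^\rho$ bounds the $k$-th term by $(B/B')^k\exp((1-s)(B'\lambda)^\rho)$. ∎

By Taylor's formula and (8), every $\sigma\in\Gamma^{s'}(M)$ with $s'<1$ is entire and satisfies
$$|\sigma(x+iy)|\le CM(x)\exp\big(C|y|^{1/(1-s')}\big).\tag{9}$$

The next lemma applies to any smooth function $\Phi$ with bounded derivatives of order $\ge2$, in any dimension. If $\Phi$ is entire, put
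$$H(\lambda)=\sup_{x,\ |y|\le\lambda}\|\Phi''(x+iy)\|,\qquad\tau_s(\Phi)=\limsup_{\lambda\to\infty}\lambda^{-\rho}\log^+H(\lambda).$$
Otherwise put $\tau_s(\Phi)=\infty$. Part (a) is a uniform version of the classical formula for the type of an entire function.

**Lemma 2.** *Let $0\le s<1$.*

*(a) $\tau_s(\Phi)=(1-s)B_s(\Phi)^\rho$, and this is finite if and only if $\Phi\in\Gamma^s_{(2)}$.*

*(b) If $\Phi$ is entire and $\|\Phi''(z)\|\le Ce^{\tau|z|}$, then $\tau_0(\Phi)\le\tau$. If $B_0(\Phi)=0$, then $\Phi''$ is constant.*

*Proof.* (a) By polarization, $\|\partial^\alpha\Phi''\|\le e^{|\alpha|}b_{|\alpha|}$. Together with the multinomial formula, this shows that $B_s<\infty$ if and only if $\Phi\in\Gamma^s_{(2)}$. In that case $\Phi$ is entire and $H(\lambda)\le\sum b_k\lambda^k/k!$. So (8) gives $\tau_s\le(1-s)B_s^\rho$.

Conversely, suppose $H(\lambda)\le Ce^{\tau\lambda^\rho}$. Apply Cauchy's inequality to $\zeta\mapsto\Phi''(x+\zeta\mathbf e)$ on the disc of radius $(k/(\rho\tau))^{1/\rho}$. It gives $b_k\le Ck!\,(e\rho\tau/k)^{k/\rho}$. By Stirling's formula, $B_s^\rho\le\rho\tau$.

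(b) For real $x$ and a real unit vector $\mathbf e$, the function $f(\zeta)=\partial_i\partial_j\Phi(x+\zeta\mathbf e)$ has exponential type at most $\tau$. It is bounded by $H(0)$ on $\mathbb R$. The Phragmén–Lindelöf theorem [11, Theorem 6.2.4] gives $|f(\zeta)|\le H(0)e^{\tau|\operatorname{Im}\zeta|}$, so $\tau_0\le\tau$. If $B_0=0$, then by (a) this holds for all $\tau>0$, and $f$ is constant by Liouville's theorem. ∎

We also need a form of the standard change-of-window argument [9, Lemma 11.3.3]. Let $T:\mathcal S\to\mathcal S'$ be continuous. On $\mathbb R^{2n}$, let $\mu$ be a temperate weight and let $D\ge0$ be Lipschitz. Say that $(g,h)$ *has rate* $\kappa$ if
$$|K_{g,h}|\le C\mu\,e^{-\kappa w(D)}.$$

**Lemma 3.** *Suppose that $g,h\in\mathcal S\setminus\{0\}$, that $(g,h)$ has rate $\kappa$, and that $0<\kappa'<\kappa$.*

*(a) Every pair in $\mathcal W_s$ has some positive rate, and every pair in $\mathcal W^0_s$ has rate $\kappa'$. The new constants depend on $T$ and $D$ only through $C$, $\kappa$ and the Lipschitz constant of $D$.*

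*(b) If $T\ne0$, then $|\mathcal Gg(-u)\,\mathcal Gh(-v)|\le C'\mu(u,v)e^{-\kappa'w(D(u,v))}$.*

*Proof.* Put $P_{g,h}(u,v)=|\mathcal Gg(u)\mathcal Gh(v)|$. For Schwartz functions, the inversion formula
$$\langle g,\gamma\rangle g'=(2\pi)^{-d}\int\langle g',\pi(z)\gamma\rangle\,\pi(z)g\,dz$$
converges in $\mathcal S$. Use it with $\gamma=\pi(u_0)\varphi$, and similarly for $h,h'$ with $\gamma=\pi(v_0)\varphi$. With $p_0=(u_0,v_0)$ we obtain
$$|K_{g',h'}(p)|\,P_{g,h}(p_0)\le(2\pi)^{-n}\int|K_{g,h}(p-p_0+q)|\,P_{g',h'}(q)\,dq.\tag{10}$$

Apply (5) with $(1+\beta)^2=\kappa/\kappa'$. It gives a constant $A$ such that
$$\varepsilon w(D(p))\le\kappa w(D(p+q))+\varepsilon Aw(|q|),\qquad 0<\varepsilon\le\kappa'.$$
Hence, for each fixed $p_1$,
$$|K_{g,h}(p+p_1+q)|\le C_{p_1}\,\mu(p)e^{-\varepsilon w(D(p))}\,\langle q\rangle^{N_0}e^{4\varepsilon Aw(|q|)}.\tag{11}$$
The factor depending on $q$ is integrable against $P_{g',h'}$ for small $\varepsilon$ if $g',h'\in\mathcal W_s$. It is integrable for $\varepsilon=\kappa'$ if $g',h'\in\mathcal W_s^0$.

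For (a), fix $p_0$ with $P_{g,h}(p_0)\ne0$, and insert (11) with $p_1=-p_0$ into (10). For (b), take $g'=h'=\varphi$ and fix $p_1$ with $K_{\varphi,\varphi}(p_1)\ne0$. Use (10) with $(p,p_0)$ replaced by $(p_1,-p)$, and then (11). ∎

## 4. Proofs of Theorems A and B

In this section, rates refer to $\mu=M(X)$ and $D=|\omega|$. By (2), estimate (1) says exactly that $(g,h)$ has a positive rate. Put
$$\Phi_X(z)=\Phi(X+z)-\Phi(X)-\nabla\Phi(X)\cdot z,\qquad\sigma_X(z)=\frac{\sigma(X+z)}{M(X)},\qquad F_X=\sigma_Xe^{i\Phi_X}.$$
The Fourier transform of $\pi(u)\varphi$ is $e^{-iu_1\cdot\eta}\varphi(\eta-u_2)$, up to a constant of modulus one. As in [1], the substitution $(x,\eta)=X+z$ gives
$$|K_{\varphi,\varphi}(u,v)|=c_d\,M(X)\Big|\int_{\mathbb R^n}F_X(z)\,e^{-z\cdot z/2}\,e^{-i\omega\cdot z}\,dz\Big|.\tag{12}$$

**Proposition 4.** *Let $0\le s<1$.*

*(a) Suppose that $\tau>\tau_s(\Phi)$, and that $\sigma$ is entire with $|\sigma(x+iy)|\le M(x)\exp(Ce^{\tau|y|^\rho})$. Then $(\varphi,\varphi)$ has every rate $\kappa<\tau^{-1/\rho}$.*

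*(b) Suppose that some pair of nonzero Schwartz windows has rate $\kappa>0$, and let $\tau>\kappa^{-\rho}$. Then each $F_X$ extends to an entire function, and $|F_X(z)|\le\exp(Ce^{\tau|z|^\rho})$ with $C$ independent of $X$.*

*Proof.* (a) Expand $\Phi_X$ about a real point $x$. There it is real, and $|\nabla\Phi_X(x)|\le H(0)|x|$. Hence
$$|\operatorname{Im}\Phi_X(x+iy)|\le H(0)|x||y|+\tfrac12|y|^2H(|y|).\tag{13}$$
So the integrand of (12) has Gaussian decay in $x$, locally uniformly in $y$. We may therefore move the contour to $\mathbb R^n+iy$, where $|y|=\lambda$ and $\omega\cdot y=-\lambda|\omega|$. This gives
$$\begin{aligned}\frac{|K_{\varphi,\varphi}|}{M(X)}&\le C\exp\Big(-\lambda|\omega|+Ce^{\tau\lambda^\rho}+\tfrac12\lambda^2(1+H(\lambda))\Big)\int\langle x\rangle^{N_0}e^{H(0)\lambda|x|-|x|^2/2}dx\\&\le\exp\big(-\lambda|\omega|+C'e^{\tau\lambda^\rho}\big).\end{aligned}$$
In the last step we used $\tau>\tau_s(\Phi)$ and bounded the integral by $Ce^{C\lambda^2}$. Now apply (6).

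(b) Choose $\kappa'<\kappa$ with $\tau>\kappa'^{-\rho}$. By Lemma 3 and (12), the Fourier transform of $F_Xe^{-z\cdot z/2}$ is bounded by $Ce^{-\kappa'w(|\omega|)}$, uniformly in $X$. Fourier inversion and (7) give the entire extension and the bound. The factor $e^{|z|^2/2}$ is absorbed by enlarging $C$. ∎

### Proof of Theorem A

*Sufficiency.* The Gaussian pair has a positive rate. For $s<1$ this follows from Lemma 2 and Proposition 4(a), and for $s\ge1$ it is [1, Theorem 3.3]. Lemma 3(a) extends it to all $g,h\in\mathcal W_s$.

*Necessity of the window class.* We have $T\ne0$, so Lemma 3(b) applies. Fix $u$ with $\mathcal Gg(-u)\ne0$. By (2), (5) and the polynomial growth of $M$, we get $h\in\mathcal W_s$. Fixing $v$ instead gives $g\in\mathcal W_s$.

*Necessity of the amplitude class.* Let $s<1$. By Proposition 4(b), $\sigma_X=F_Xe^{-i\Phi_X}$ is entire. By (13) with $x=0$,
$$|\sigma(X+iy)|\le M(X)\exp\big(Ce^{\tau|y|^\rho}+\tfrac12|y|^2H(|y|)\big).$$
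Since $\tau_s(\Phi)<\infty$, we conclude that $\sigma\in\mathcal A_s(M)$.

Let $s\ge1$. Lemma 3(a), (12) and Fourier inversion give
$$|\partial^\alpha(F_Xe^{-z\cdot z/2})|\le C\int|\omega|^{|\alpha|}e^{-\varepsilon|\omega|^{1/s}}d\omega\le C^{|\alpha|+1}\alpha!^s .$$
The derivatives of $e^{z\cdot z/2}$ and of $e^{-i\Phi_X}$ at $z=0$ satisfy bounds of the same form, uniformly in $X$. For $e^{-i\Phi_X}$ this is the stability of Gevrey bounds under exponentiation [1, Lemma 3.1]. Leibniz's rule now gives $|\partial^\alpha\sigma_X(0)|\le C^{|\alpha|+1}\alpha!^s$, that is, $\sigma\in\Gamma^s(M)$. ∎

### Proof of Theorem B

By Lemma 2, the right side of (3) equals $\tau_s(\Phi)^{-1/\rho}$. If $\tau_s(\Phi)<\infty$, then (9) allows every $\tau>\tau_s(\Phi)$ in Proposition 4(a). With Lemma 3(a), this gives $\kappa_s\ge\tau_s(\Phi)^{-1/\rho}$ for windows in $\mathcal W_s^0$. If $\tau_s(\Phi)=\infty$, this inequality is trivial.

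For the reverse inequality, suppose that some pair of nonzero Schwartz windows has rate $\kappa>0$. Fix $\tau>\kappa^{-\rho}$. We must prove that $\tau_s(\Phi)\le\tau$.

In case (i), $F_0=e^{i\Phi_0}$ extends to an entire function by Proposition 4(b). The identity $F_0(z)\overline{F_0(\bar z)}=1$ holds on $\mathbb R^n$, hence on $\mathbb C^n$. So $F_0$ has no zeros and has an entire logarithm. Therefore $\Phi$ is entire, and we are in case (ii).

In case (ii), Proposition 4(b) and (9) give
$$\log|F_X|\le Q,\qquad\log|\sigma_X|\le Q\qquad\text{on }\{|z|\le R\}\subset\mathbb C^n,$$
where $Q=Ce^{\tau R^\rho}$ and $C$ is independent of $X$. The amplitude may have complex zeros, so we use averages. Write $\operatorname{av}$ for the volume average over this ball, and take $X$ with $\sigma(X)\ne0$.

Since $\log|\sigma_X|$ is subharmonic,
$$\operatorname{av}\log^-|\sigma_X|=\operatorname{av}\log^+|\sigma_X|-\operatorname{av}\log|\sigma_X|\le Q+\log^-|\sigma_X(0)|.$$
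The function $-\operatorname{Im}\Phi_X$ equals $\log|F_X|-\log|\sigma_X|$ almost everywhere. It is harmonic and vanishes at $0$, so its average is zero. Therefore
$$\operatorname{av}|\operatorname{Im}\Phi_X|=2\operatorname{av}(-\operatorname{Im}\Phi_X)^+\le4Q+2\log^-|\sigma_X(0)|.$$

The second derivatives of a harmonic function at a point are bounded by a constant times its $L^1$ norm on the unit ball about that point. By the Cauchy–Riemann equations, the second derivatives of $\operatorname{Im}\Phi_X$ control $\Phi_X''$. Taking $R=|z|+1$, we obtain
$$\|\Phi''(X+z)\|\le C(1+|z|)^{2n}\Big(e^{\tau(1+|z|)^\rho}+\log^-|\sigma_X(0)|\Big),\qquad z\in\mathbb C^n.\tag{14}$$

If $|\sigma|\ge cM$, then (14) is uniform in $X$, and taking $z=iy$ gives $\tau_s(\Phi)\le\tau$. If $s=0$, then (14) for a single $X$ suffices, by Lemma 2(b). This proves (3).

Finally, $\kappa_0=\infty$ forces $B_0(\Phi)=0$, and then $\Phi''$ is constant by Lemma 2(b). ∎

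## 5. Proof of Theorem C

We move a Gaussian along the classical flow, as in [4, 2], and expand the error again in Gaussians. The usual expansion has coefficients $\mathcal Gf(\zeta)$. These decay at best like a Gaussian, which is not enough when $s<1/2$. We use a different expansion, obtained from the mean value property.

**Lemma 5.** *Let $s\ge0$, and suppose $|\partial^\alpha b(Y)|\le C_0^{|\alpha|+1}|\alpha|!^s\langle Y\rangle^2$ on $\mathbb R^n$ for all $\alpha$. Then*
$$b^w\varphi=\int c(\zeta)\,\pi(\zeta)\varphi\,d\zeta\qquad\text{with }|c|\le\nu,$$
*where $\nu$ depends only on $C_0,s,d$ and satisfies*
$$\int|\zeta|^k\nu(\zeta)\,d\zeta\le C^{k+1}k!^s,\qquad k=0,1,2,\dots\tag{15}$$

*Proof.* With $\zeta_{\mathbb C}=\zeta_1+i\zeta_2$, direct computation gives
$$\pi(\zeta)\varphi(x)=\varphi(x)\,e^{-|\zeta|^2/4}\exp\big(x\cdot\zeta_{\mathbb C}-\zeta_{\mathbb C}\cdot\zeta_{\mathbb C}/4\big).$$
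Fix a radial $\psi\in C_c^\infty(\mathbb R^n)$ with $\int\psi(\zeta)e^{-|\zeta|^2/4}d\zeta=1$. The last factor above is holomorphic in $\zeta_{\mathbb C}$, so the mean value property gives
$$\varphi=\int\psi(\zeta)\,\pi(\zeta)\varphi\,d\zeta.\tag{16}$$

Let $[\zeta,Y]=\zeta_2\cdot Y_1-\zeta_1\cdot Y_2$. The Weyl symbol of $\pi(\zeta)$ is $e^{i[\zeta,Y]}$, and
$$\pi(\zeta)\pi(\zeta')=e^{i[\zeta,\zeta']/2}\pi(\zeta+\zeta').\tag{17}$$
For $b\in\mathcal S$ we thus have $b^w=\int\tilde b(\zeta)\pi(\zeta)\,d\zeta$, where $\tilde b(\zeta)=(2\pi)^{-n}\int b(Y)e^{-i[\zeta,Y]}dY$. Applying this operator to (16) gives the required expansion, with
$$c(\zeta)=\int\tilde b(\zeta-\zeta')\psi(\zeta')e^{i[\zeta,\zeta']/2}d\zeta'=\int b(Y)\,q(Y-\zeta/2)\,e^{-i[\zeta,Y]}\,dY.\tag{18}$$
Here $q(Y)=(2\pi)^{-n}\int\psi(\zeta')e^{i[\zeta',Y]}d\zeta'$.

For general $b$, define $c$ by the last integral in (18). The expansion remains valid. Indeed, replace $b$ by $b(Y)e^{-|Y|^2/j}$ and let $j\to\infty$. The left sides converge in $\mathcal S'$. The coefficients converge pointwise, and integration by parts bounds them uniformly by $C\langle\zeta\rangle^{-n-1}$.

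Since $\psi$ has compact support, the $C^{n+4}$ norm of $\zeta^\alpha\psi$ is at most $C^{|\alpha|+1}$. Hence
$$|\partial^\alpha q(Y)|\le C^{|\alpha|+1}\langle Y\rangle^{-n-4},$$
with no factorial. Integrating by parts $m$ times in (18) gives
$$|\zeta|^m|c(\zeta)|\le C^{m+1}m!^s\int\langle Y\rangle^2\langle Y-\zeta/2\rangle^{-n-4}dY .$$
The integral is $O(\langle\zeta\rangle^2)$. Thus, with a larger $C$,
$$|c(\zeta)|\le\nu(\zeta):=\inf_{m\ge0}C^{m+1}m!^s\langle\zeta\rangle^{2-m}.$$
The choice $m=k+n+3$ proves (15). ∎

*Proof of Theorem C.* Let $z(\theta)=\chi_{\theta,t'}(z)$, so that $\dot z_1=\partial_\xi a$ and $\dot z_2=-\partial_xa$. Put
$$\Psi(\theta)=e^{iS(\theta)}\pi(z(\theta))\varphi,\qquad\dot S=\tfrac12[z(\theta),\dot z(\theta)]-a(\theta,z(\theta)),\qquad S(t')=0.$$
By (17), along the trajectory,
$$\tfrac d{d\theta}\pi(z)=\pi(z)\big(i[\dot z,\cdot\,]^w-\tfrac i2[z,\dot z]\big).$$
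Also $-[\dot z,Y]=\nabla a(\theta,z)\cdot Y$ and $a^w\pi(z)=\pi(z)\,a(\theta,z+\cdot)^w$. Therefore
$$(i\partial_\theta-a^w)\Psi=-e^{iS}\pi(z(\theta))\,b_\theta^w\varphi,$$
where
$$b_\theta(Y)=a(\theta,z(\theta)+Y)-a(\theta,z(\theta))-\nabla a(\theta,z(\theta))\cdot Y.$$
These symbols satisfy the hypothesis of Lemma 5 with a single constant $C_0$.

Fix $t$ and $v$. For $0\le t'\le t$ set
$$J(t',z)=|\langle U(t,t')\pi(z)\varphi,\pi(v)\varphi\rangle|\le1,\qquad R(t',z)=|v-\chi_{t,t'}(z)|.$$
Duhamel's formula reads
$$U(t,t')\Psi(t')=\Psi(t)+i\int_{t'}^tU(t,\theta)(i\partial_\theta-a^w)\Psi(\theta)\,d\theta .$$
Combining it with Lemma 5 and $|\mathcal G\varphi(z)|=e^{-|z|^2/4}$ gives
$$J(t',z)\le e^{-R(t',z)^2/4}+\int_{t'}^t\!\!\int\nu(\zeta)\,J(\theta,z(\theta)+\zeta)\,d\zeta\,d\theta.\tag{19}$$
If $L$ is a common Lipschitz constant for the flows, then
$$R(t',z)\le R(\theta,z(\theta)+\zeta)+L|\zeta|.\tag{20}$$

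We now argue as in the exponential moment bound for a compound Poisson process. Let $\ell(r)=\varepsilon r^{1/s}$ if $s\ge1$, and $\ell(r)=\lambda r$ if $s<1$. The truncations $\ell_j=\min(\ell,j)$ are nondecreasing and subadditive. The function
$$E_j(t')=\sup_ze^{\ell_j(R(t',z))}J(t',z)$$
is bounded and lower semicontinuous. By (19) and (20),
$$E_j(t')\le e^{m_\ell}+I_\ell\int_{t'}^tE_j(\theta)\,d\theta,$$
where
$$m_\ell=\sup_{r\ge0}\big(\ell(r)-r^2/4\big),\qquad I_\ell=\int e^{\ell(L|\zeta|)}\nu(\zeta)\,d\zeta.$$
When $I_\ell<\infty$, Gronwall's inequality and the limit $j\to\infty$ yield
$$J(0,u)\le\exp\big(-\ell(R(0,u))+m_\ell+t_0I_\ell\big).\tag{21}$$

If $s\ge1$, Hölder's inequality and (15) give $\int|\zeta|^{k/s}\nu\le C^{k+1}k!$. So $I_\ell<\infty$ for small $\varepsilon$, and (21) is (4) for Gaussian windows.

If $s<1$, then $m_\ell=\lambda^2$. By (15) and (8), $I_\ell\le Ce^{C\lambda^\rho}$ for every $\lambda\ge0$. Optimizing (21) in $\lambda$ by (6) gives (4) for Gaussian windows.

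In both cases, Lemma 3(a) with $\mu=1$ and $D=|v-\chi_{t,0}(u)|$ extends the estimate to $g,h\in\mathcal W_s$, uniformly in $t$. ∎

## 6. Proof of Theorem D

We show that on a large complex ball, for a short time, the solution is comparable to $e^{-itV}\varphi$. Its growth then controls $\operatorname{Im}V$.

**Step 1: analytic continuation.** Fix $0<\kappa<\varepsilon$ and $\tau>\kappa^{-\rho}$. If $\nabla V$ is bounded, let $x_0\in\mathbb R^d$ be arbitrary. Otherwise let $x_0=0$. Put $u=(x_0,0)$ and $W=V(x_0+\cdot)-V(x_0)$, and let
$$f(t)=e^{-it(-\Delta+W)}\varphi=e^{itV(x_0)}\pi(-u)U(t,0)\pi(u)\varphi .$$
By Hamilton's equations, $|\chi_{t,0}(u)-u|$ is bounded uniformly in $t\le t_0$ and in the allowed $x_0$. So Lemma 3(a) and (5) give
$$|\mathcal Gf(t)(v)|\le Ce^{-\kappa w(|v|)},\qquad0\le t\le t_0,\tag{22}$$
with $C$ independent of $x_0$.

We also have $|\partial_t^2\mathcal Gf(t)(v)|\le\|(-\Delta+W)^2\varphi\|_2$. Landau's inequality on $[0,t_0]$ states that
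$$\|y'\|_\infty\le C\big(\|y\|_\infty+\|y\|_\infty^{1/2}\|y''\|_\infty^{1/2}\big).$$
It gives $|\partial_t\mathcal Gf(t)(v)|\le C_{x_0}e^{-\kappa w(|v|)/2}$. We use this last bound only qualitatively.

Now use
$$f(t)=(2\pi)^{-d}\int\mathcal Gf(t)(v)\,\pi(v)\varphi\,dv,\qquad|\pi(v)\varphi(x+iy)|\le e^{|v||y|+|y|^2/2}.$$
It follows that $f$ and $\partial_tf$ extend continuously to $[0,t_0]\times\mathbb C^d$ and are entire in $z$. Hence
$$W=\frac{i\partial_tf(0)+\Delta\varphi}{\varphi}$$
is entire, and the Schrödinger equation holds on $\mathbb C^d$.

Let $\|\cdot\|_r$ denote the supremum over $\{|z|\le r\}\subset\mathbb C^d$, and fix $R\ge1$. By (22) and (7),
$$\|f(t)/\varphi\|_{R+1}\le e^Q,\qquad Q=Ce^{\tau(R+1)^\rho}\ge R+1,\tag{23}$$
with $C$ independent of $t$, $R$ and $x_0$.

**Step 2: short-time comparison.** The function $p(\theta,z)=e^{i\theta W(z)}f(\theta,z)/\varphi(z)$ solves
$$\partial_\theta p=\mathcal L_\theta p,\qquad p(0)=1,\qquad\mathcal L_\theta=i\sum_{j=1}^d(\partial_j-z_j-i\theta\,\partial_jW)^2.$$
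We estimate it on shrinking balls, as in Ovsyannikov's method. Let $R\le r<r+3\delta\le R+1$, and put
$$A=\|W\|_{r+3\delta},\qquad c=\min\Big(t_0,\frac1{1152\,d}\Big),\qquad t=\frac{c\,\delta^2}{Q^2+A^{2/3}},\qquad N=\lceil Q+tA\rceil .$$
Then $t\le t_0$, $N\ge2$, and
$$tN^2\le8(tQ^2+t^3A^2)\le16c\,\delta^2.\tag{24}$$
For $0\le\theta\le t$, (23) and Cauchy's inequality give
$$\|p(\theta)\|_{r+2\delta}\le e^N,\qquad\|z_j+i\theta\,\partial_jW\|_{r+2\delta}\le Q+tA/\delta\le N/\delta .$$
So for radii $r'\le r+2\delta$, each first-order factor of $\mathcal L_\theta$ has norm at most $3N/\delta$ from $\|\cdot\|_{r'}$ to $\|\cdot\|_{r'-\delta/(2N)}$, on entire functions. Consequently
$$\|\mathcal L_\theta G\|_{r'-\delta/N}\le9dN^2\delta^{-2}\|G\|_{r'} .$$

Let $E_k=\sup_{0\le\theta\le t}\|p(\theta)-1\|_{r+2\delta-k\delta/N}$ for $0\le k\le N$. By (24), $9d\,tN^2\delta^{-2}\le1/8$. Integrating the equation in time therefore gives $E_{k+1}\le(1+E_k)/8$. Hence
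$$E_N\le\tfrac17+8^{-N}(e^N+1)<\tfrac12 .$$
Thus $|p(t,z)|\ge1/2$ for $|z|\le r+\delta$. By (23), on this ball
$$t\operatorname{Im}W(z)\le Q+\log2\le2Q.$$

**Step 3: absorption.** Recall that $W(0)=0$ and $r\le Q$. The Borel–Carathéodory inequality for $-iW$, on complex lines through $0$, gives
$$\|W\|_r\le\frac{2r}\delta\cdot\frac{2Q}t\le\frac4c\,\delta^{-3}Q^2\big(Q^2+A^{2/3}\big).$$
By Young's inequality,
$$\|W\|_r\le2^{-10}\|W\|_{r+3\delta}+C\delta^{-9}Q^6,$$
where $C$ depends only on $d$ and $t_0$.

Apply this with $r_j=R+1-2^{-j}$ and $3\delta_j=2^{-j-1}$. After $m$ steps,
$$\|W\|_R\le2^{-10m}\|W\|_{R+1}+C'Q^6\sum_{j<m}2^{-j}.$$
Since $\|W\|_{R+1}<\infty$, we may let $m\to\infty$. We obtain
$$\sup_{|z|\le R}|V(x_0+z)-V(x_0)|\le Ce^{6\tau(R+1)^\rho},\qquad R\ge1,$$
uniformly in the allowed $x_0$. Cauchy's inequality gives $\|V''(x_0+z)\|\le Ce^{6\tau(|z|+2)^\rho}$.

If $\nabla V$ is bounded, then $x_0$ is arbitrary, so $\tau_s(V)\le6\tau$. If $s=0$, the same conclusion follows from the single point $x_0=0$ by Lemma 2(b). Let $\kappa\uparrow\varepsilon$ and $\tau\downarrow\varepsilon^{-\rho}$. By Lemma 2(a), $V\in\Gamma^s_{(2)}$ and
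$$(1-s)B_s(V)^\rho\le6\varepsilon^{-\rho},$$
which is the claimed inequality. If $s=0$ and $\varepsilon$ is arbitrary, then $B_0(V)=0$, so $V''$ is constant by Lemma 2(b). ∎

**Remark.** The rigidity in Theorem D does not extend to all Weyl Hamiltonians. For $a=2^de^{-|z|^2}$, the operator $a^w$ is the orthogonal projection onto $\varphi$. Then $U(t,0)=I+(e^{-it}-1)a^w$ and $|\chi_{t,0}(u)-u|\le Ct$. So the Gabor matrix with Gaussian windows has Gaussian decay, although $a$ is not quadratic.

## References

1. E. Cordero, F. Nicola, L. Rodino, *Exponentially sparse representations of Fourier integral operators*, Rev. Mat. Iberoam. 31 (2015), 461–476. Numbering as in arXiv:1301.1599.
2. E. Cordero, F. Nicola, L. Rodino, *Wave packet analysis of Schrödinger equations in analytic function spaces*, Adv. Math. 278 (2015), 182–209; arXiv:1310.5904.
3. E. Cordero, F. Nicola, L. Rodino, *Time-frequency analysis of Fourier integral operators*, Commun. Pure Appl. Anal. 9 (2010), 1–21.
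4. D. Tataru, *Phase space transforms and microlocal analysis*, in: Phase Space Analysis of Partial Differential Equations, Vol. II, Scuola Normale Superiore, Pisa, 2004, 505–524.
5. E. Cordero, G. Giacchi, E. Pucci, S. I. Trapasso, *Sparse Gabor representations of metaplectic operators: controlled exponential decay and Schrödinger confinement*, Adv. Math. 490 (2026), 110828; corrigendum, arXiv:2611.26642.
6. H. Dong, M. Wang, *Log-type ultra-analyticity of elliptic equations with gradient terms*, arXiv:2409.07027.
7. H. Dong, Y. Hu, M. Wang, *Sharp logarithmic ultra-analyticity for fractional and nonlocal elliptic equations*, arXiv:2606.29302.
8. V. M. Kruglov, *A note on infinitely divisible distributions*, Theory Probab. Appl. 15 (1970), 319–324.
9. K. Gröchenig, *Foundations of Time-Frequency Analysis*, Birkhäuser, 2001.
10. K. Gröchenig, G. Zimmermann, *Spaces of test functions via the STFT*, J. Funct. Spaces Appl. 2 (2004), 25–53.
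11. R. P. Boas, *Entire Functions*, Academic Press, 1954.
12. E. Cordero, F. Nicola, L. Rodino, *Gabor representations of evolution operators*, Trans. Amer. Math. Soc. 367 (2015), 7639–7663.
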